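\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{mathptmx,amsmath,amssymb,amsthm,enumitem,geometry}
\usepackage[authoryear]{natbib}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\lv}{\underline{v}}
\newcommand{\hv}{\bar{v}}

\begin{document}
\title{How Much Peace Can Side Payments Buy?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Players with privately known strengths negotiate before a conflict, modeled as an all-pay auction. I seek the highest probability of peace over all mechanisms, allowing side payments, private messages and arbitrary beliefs after a veto. For any number of ex ante symmetric players with a continuum of types, I compute this probability exactly under a regularity condition on the prior, and I construct an optimal mechanism. With two players no mediator is needed, but the probability can be arbitrarily small. For every single-peaked prior, either peace can be made certain whatever the number of players, or its highest probability tends to zero as that number grows.
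\end{abstract}

\section{Introduction}

Parties to a dispute usually have a chance to buy one another off before they fight. \citet{Zheng} and \citet{LLR} determine when certain arrangements avert the fight with probability one. Often no arrangement does. How much peace can the best one deliver, and what does it look like? When the fight is an all-pay auction, the answer is known only for two players with two types each \citep{BS}. This paper gives an answer for a continuum of types and any number of players.

The players contest a prize of common value, and each privately knows his strength, the reciprocal of his marginal cost of effort. This is the case in which side payments have limits. If valuations were private instead, the conflict could be imitated by paying the bids to the rivals, as in the bidding game of \citet{CGK}. When strength is private, money costs all types the same, and only fighting can tell them apart.

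Two things make the problem hard. First, a player can veto the negotiation, and what he then earns depends on what the others believe about him. The designer must choose this belief together with the mechanism. Second, the negotiation informs the fight. A player may lie in order to learn about his rivals, and then adjust his bid.

I begin by showing that, whatever the belief, payoffs that deter a veto satisfy one convex inequality. This yields a necessary and sufficient condition for certain peace among $n$ players (Theorem~\ref{thm:full}). Combined with the ability of the weakest type to imitate any other type, it also yields an explicit upper bound on the probability of peace.

The main result is that the bound is attained (Theorem~\ref{thm:main}). It holds for \emph{regular} priors, those whose density $f$ has $1/f$ convex and $vf(v)$ nondecreasing. The optimal mechanism sends at most one pair of players to fight, and tells them only a random threshold that both of their reports reach. Every report earns the same expected amount outside the fight, so weak types gain nothing by exaggerating. All optimal mechanisms give every type the same payoff.

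With two players the mechanism needs no mediator. A threshold is drawn in public, each player declares himself a hawk or a dove, and only two hawks fight. If log-strength is uniform on an interval of length $L$, the highest probability of peace is asymptotic to $4/L$. Thus no institution can promise even a small chance of peace for all priors, although with two types the optimal one settles a majority of disputes \citep{BS}.

Large disputes obey a zero--one law (Theorem~\ref{thm:large}). Let $f$ be single-peaked and let $\hv$ be the greatest strength. If $\hv f(\hv)\ge1$, peace can be made certain for every $n$. Otherwise its highest probability tends to zero as $n$ grows.

The results do not settle the problem in full. Priors are identical throughout, and for single-peaked priors that are not regular I generally obtain only the upper bound. With three or more players I consider mechanisms that all types accept; with two players this loses nothing.

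After a discussion of earlier work, Section~\ref{sec:model} sets out the model and the basic inequalities. Section~\ref{sec:opt} derives the optimal mechanism, Section~\ref{sec:limits} treats disputes with two and with many players, and Section~\ref{sec:concl} concludes. The longer proofs are in the appendix.

\subsection{Related literature}

The closest papers are \citet{Zheng}, \citet{LLR} and \citet{BS}.

\citet{Zheng} proves Theorem~\ref{thm:full} for two players, without assuming identical priors. The function $T$ below comes from his analysis; see also \citet{Ding}. \citet{LLR} replace his mediator by a player who offers or requests a payment, in a model with private valuations. Both papers mainly concern certain peace, for which degenerate off-path beliefs suffice. Once some conflict is unavoidable, the belief must deter all types at once, and the one constructed here is not degenerate.

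\citet{BS} maximize the probability of settlement with two players and two types. Their mechanism induces asymmetric beliefs and makes what a player learns independent of his report. I borrow the second idea, but my mechanism is symmetric. \citet{KZ}, also with two players and two types, find the welfare-maximizing proposal and show that it is unequal.

In another strand the payoffs from war do not depend on beliefs \citep{Banks,BW,FR,HMS}. The imitation argument of Lemma~\ref{lem:account} is in that tradition. Vetoes that convey information are studied in general games by \citet{CP}, \citet{CeP}, \citet{BS23} and \citet{Peski}. The envelope and ironing arguments follow \citet{Myerson}. Lemma~\ref{lem:pair} is an analogue for pairs of the theorem of \citet{Border}, and its proof uses extreme points as in \citet{KMS}.

\section{The model}\label{sec:model}

There are $n\ge2$ risk-neutral players and a prize worth one. Write $m=n-1$. Strengths (types) are private and drawn independently from a distribution $F$ with a continuous, positive density $f$ on $[\lv,\hv]$, where $0<\lv<\hv$. The \emph{quantile} of type $v$ is $F(v)$. A \emph{conflict} is an all-pay auction among two or more players. The highest bid wins the prize, ties are broken fairly, and a bid $b\ge0$ costs type $v$ the amount $b/v$.

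A \emph{mechanism} is any game whose moves are costless and available to all types. It may have many rounds, a mediator and chance moves, and it determines what each player observes. It ends either in \emph{peace}, with the prize divided, or in a conflict among some of the players, the others having exited. It also sets side payments, which are bounded and sum to at most zero. It has no control over the conflict itself, so payments do not depend on the bids or on who wins.

Knowing their types, the players simultaneously accept or veto the mechanism. If all accept, it is played. A veto is public and leads to a conflict among all $n$ players. After a lone veto, the others hold a common belief about the vetoer, which can be any distribution on $[\lv,\hv]$. Beliefs about everyone else remain $F$, types are regarded as independent, and a Bayesian Nash equilibrium (BNE) is played.

A mechanism \emph{implements} the probability $P$ if, for some such beliefs and BNEs, the whole game has an equilibrium in which all types accept and peace has probability $P$.\footnote{Strategies may be mixed and asymmetric, and a deviation may change both messages and bids. As usual with distributional strategies, optimality is required of almost every type. The payoff of a type is the supremum over his strategies, and so is continuous in the type. Histories with several vetoes play no role.} Let $P_n$ be the supremum of the implementable probabilities.

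\subsection{Preliminaries}

Extend $F$ by zero below $\lv$ and by one above $\hv$. Let $\Phi=F^m$ be the distribution of the strength $M$ of a player's strongest rival. For $\sigma\ge0$ define
\[
T(\sigma)=\mathbb E\!\left[\frac{\mathbf 1\{\Phi(M)>\sigma\}}{M}\right].
\]
Thus $T(\sigma)=\int_\sigma^1dx/\Phi^{-1}(x)$ on $[0,1]$, where it is strictly decreasing and strictly convex, and $T(\sigma)=0$ for $\sigma\ge1$. It is convex on $[0,\infty)$.

A \emph{schedule} is a nondecreasing function $S:[0,\hv]\to[0,\infty)$ that is constant on $[0,\lv]$. Put
\[
U_S(v)=\frac1v\int_0^vS(y)\,dy,\qquad J(S)=\int_0^{\hv}T(S(y))\,dy.
\]
By Fubini's theorem, $J(\Phi)=1$. In the next lemma, $S_i(v)$ is what type $v$ of player $i$ expects to receive in prize and money, and $S_i(0)$ is the payoff of his weakest type.

\begin{lem}\label{lem:account}
If a mechanism implements $P$, there are schedules $S_1,\dots,S_n$ such that type $v$ of player $i$ has payoff $U_{S_i}(v)$, and
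\[
\sum_i\int S_i\,dF\le1,\qquad 1-P\ge\sum_i\int\bigl(S_i-S_i(0)\bigr)dF.
\]
\end{lem}
\begin{proof}
See Appendix \ref{p:account}.
\end{proof}

The second inequality holds because the weakest type can imitate anyone and then bid zero. Whatever a type receives beyond $S_i(0)$ must therefore be won in a conflict.

\begin{lem}\label{lem:veto}
The schedules in Lemma \ref{lem:account} satisfy $J(S_i)\le1$.
\end{lem}
\begin{proof}
See Appendix \ref{p:veto}.
\end{proof}

To hold a vetoer down to $U_{S_i}$, his rivals must bid high enough. They bid more only in return for a better chance of winning, and that chance cannot exceed one. The inequality $J(S_i)\le1$ expresses this limit. The following converse is all that will be needed.

\begin{lem}\label{lem:belief}
Let $w:[0,\hv]\to(\lv,\hv)$ be continuous, nondecreasing and constant on $[0,\lv]$, with $w(y)/y$ nonincreasing. Suppose $S=\Phi\circ w$ satisfies $J(S)=1$. Then there are a belief about a vetoer and a BNE in which no type $v$ of the vetoer can earn more than $U_S(v)$.
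\end{lem}
\begin{proof}
See Appendix \ref{p:belief}.
\end{proof}

\begin{cor}\label{cor:bound}
If $P$ is implementable, there is a schedule $S$ with
\begin{equation}\label{eq:program}
P\le nS(0),\qquad \int S\,dF=\frac1n,\qquad J(S)\le1.
\end{equation}
\end{cor}
\begin{proof}
Let $S=\frac1n\sum_iS_i+c$, where the constant $c\ge0$ makes $\int S\,dF=1/n$. Lemma~\ref{lem:account} gives $1-P\ge n\int(S-S(0))\,dF=1-nS(0)$. Since $T$ is convex and nonincreasing, Lemma~\ref{lem:veto} gives $J(S)\le1$.
\end{proof}

\section{The optimal mechanism}\label{sec:opt}

I first determine when conflict can be avoided altogether.

\begin{thm}\label{thm:full}
Peace can be implemented with probability one if and only if
\begin{equation}\label{eq:full}
\hv\,T(1/n)\le1.
\end{equation}
\end{thm}
\begin{proof}
If $P=1$, then \eqref{eq:program} forces $S=1/n$ almost everywhere, and $J(S)\le1$ is \eqref{eq:full}. Conversely, $\hv T(0)>1$, so \eqref{eq:full} gives $a\in(0,1/n]$ with $\hv T(a)=1$. Lemma~\ref{lem:belief} with $w\equiv\Phi^{-1}(a)$ holds every vetoer to at most $a$. Hence all types accept an equal division.
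\end{proof}

When \eqref{eq:full} fails, Corollary~\ref{cor:bound} suggests maximizing $S(0)$ subject to the last two conditions in \eqref{eq:program}. Call $f$ \emph{single-peaked} if it is nondecreasing up to some point of $[\lv,\hv]$ and nonincreasing afterwards. Write $y\vee\theta=\max\{y,\theta\}$.

\begin{lem}\label{lem:program}
Let $f$ be single-peaked.
\begin{enumerate}[label=(\roman*).]
\item If $\hv f(\hv)\ge1$, then \eqref{eq:full} holds.
\item If \eqref{eq:full} fails, there are $\kappa>0$ and $\theta\in(\lv,\hv)$ with $F(\theta)>\theta f(\theta)$ such that
\begin{equation}\label{eq:star}
S^*(y)=\Phi\!\left(\frac{\kappa}{f(y\vee\theta)}\right)
\quad\text{satisfies}\quad\int S^*dF=\frac1n\quad\text{and}\quad J(S^*)=1.
\end{equation}
For any such pair, $S^*$ maximizes $S(0)$ among schedules with $\int S\,dF=1/n$ and $J(S)\le1$.
\end{enumerate}
\end{lem}
\begin{proof}
See Appendix \ref{p:program}.
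\end{proof}

This program ignores most of the incentive constraints. In particular, nothing in it ensures that the required bids form an equilibrium of an all-pay auction. I next build mechanisms that meet all the constraints. The first task is to decide who fights.

\begin{lem}\label{lem:pair}
Let $h_1,\dots,h_n$ be independent and uniform on $[0,1]$. Let $p:[0,1]\to[0,\infty)$ be nondecreasing, with
\begin{equation}\label{eq:pair}
\int_y^1(1-h)p(h)\,dh\le\int_y^1(1-h)h^{m-1}\,dh\qquad\text{for all }y\in[0,1].
\end{equation}
Then there is a symmetric randomized rule that selects at most one pair of players, such that almost surely
\[
\Pr\bigl(\{i,j\}\text{ is selected}\mid h_i,h_j\bigr)=p(\min\{h_i,h_j\}).
\]
\end{lem}
\begin{proof}
See Appendix \ref{p:pair}.
\end{proof}

Now let $Q:[0,1]\to[0,\infty)$ be convex and Lipschitz, and zero on $[0,t]$ for some $t>0$. Suppose that
\begin{equation}\label{eq:capacity}
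\int_y^1\bigl(Q(h)-Q(y)\bigr)dh\le\int_y^1(h^m-y^m)\,dh\qquad\text{for all }y\in[0,1].
\end{equation}
Let $Q'$ be its right derivative (left derivative at $1$), and put $s=1/n-\int_0^1Q$. After integration by parts, \eqref{eq:capacity} is \eqref{eq:pair} for $p=Q'/m$. The \emph{duel mechanism} for $Q$ runs as follows.
\begin{enumerate}[label=(\roman*).]
\item Each player privately reports his quantile. Reports below $t$ are replaced by independent uniform draws from $[0,t)$.\footnote{The same is done with the null set of reports $h_i$ for which the identity in Lemma~\ref{lem:pair} fails for a positive measure of $h_j$. Changing the rule on a null set, I also assume that no pair is selected when $Q'$ vanishes at its lower report.}
\item The rule of Lemma~\ref{lem:pair} is applied with $p=Q'/m$. If it selects a pair with lower report $\ell$, a threshold $\tau\le\ell$ is drawn with distribution function $Q'(\tau)/Q'(\ell)$. The two are told $\tau$ and enter a conflict, and the others exit.
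\item Otherwise the prize is divided equally. If exactly one player has a report $r\ge t$, he also receives $(s-\pi(r)/n)/t^m$, which may be negative, from the others in equal parts. Here $\pi(r)$ is the probability of peace when he reports $r$ and the others are truthful.
\end{enumerate}

\begin{lem}\label{lem:duel}
Once accepted, the duel mechanism has a truthful equilibrium in which peace has probability $ns$ and type $v$ earns $U_S(v)$, where $S=s+Q\circ F$.
\end{lem}
\begin{proof}
See Appendix \ref{p:duel}.
\end{proof}

A player who hears $\tau$ believes that his opponent's quantile is uniform on $[\tau,1]$, whatever he reported. Outside the conflict every report earns $s$ in expectation. Overstating one's strength therefore only adds fights against stronger opponents, which are worth nothing, and understating it only removes fights that are worth something.

Call $F$ \emph{regular} if $1/f$ is convex and $vf(v)$ is nondecreasing. A regular density is single-peaked. When $1/f$ is convex, the second condition reduces to $\hv f'(\hv-)\ge-f(\hv)$. So the class contains every log-concave density whose elasticity at $\hv$ is at least $-1$. It also contains the densities proportional to $1/(a+v)$, $a\ge0$, on any interval. The main result can now be stated.

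\begin{thm}\label{thm:main}
Let $f$ be single-peaked, suppose that \eqref{eq:full} fails, and let $(\theta,\kappa)$ be as in Lemma~\ref{lem:program}. Then
\begin{equation}\label{eq:value}
P_n\le n\,F\!\left(\frac{\kappa}{f(\theta)}\right)^{n-1}.
\end{equation}
If $F$ is regular, equality holds, and the duel mechanism for $Q=S^*\circ F^{-1}-S^*(0)$ implements $P_n$. In that case every mechanism that implements $P_n$ gives type $v$ of every player the payoff $U_{S^*}(v)$.
\end{thm}
\begin{proof}
See Appendix \ref{p:main}.
\end{proof}

At the optimum, types below $\theta$ never fight, and the probability of peace is exactly the sum of the payoffs of the weakest types. Stronger types are paid for not vetoing by the chance to win duels. Raising $S(y)$ relaxes the veto constraint at the rate $1/\Phi^{-1}(S(y))$ and uses up the prize at the rate $f(y)$. Formula \eqref{eq:star} equalizes the ratio of these rates over all types who fight.

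\begin{rem}
For single-peaked $f$, convexity of $1/f$ is used only to make $Q$ convex. The proof shows that if $f$ is twice continuously differentiable with $f'<0$ and $vf(v)$ nondecreasing, the conclusions hold for all large $n$ without it.
\end{rem}

\begin{rem}\label{rem:onpath}
With two players the bounds also cover equilibria with vetoes on the path, and public signals about the opponent released after a veto, as in \citet{CeP} and \citet{BS23}. See the end of Appendix~\ref{p:veto}.
\end{rem}

\section{Small and large disputes}\label{sec:limits}

With two players the optimum can be reached face to face, and dividing the prize is the only payment needed.

\begin{cor}\label{cor:hawk}
Let $n=2$, let $F$ be regular, and suppose \eqref{eq:full} fails. Then the following protocol implements $P_2$. After both accept, a threshold $\tau\in[0,1]$ is drawn publicly, with distribution function $Q'$ on $[0,1)$ and the remaining mass at $1$. The players simultaneously announce hawk or dove. Two doves divide the prize equally, a hawk facing a dove takes the share $1-\tau/2$, and two hawks fight.
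\end{cor}
\begin{proof}
Letting $y\uparrow1$ in \eqref{eq:capacity} gives $Q'\le1$, so the draw is well defined. Suppose the opponent announces hawk exactly when his quantile exceeds $\tau$. Then dove earns $\tau/2+(1-\tau)\tau/2=\tau-\tau^2/2$. Hawk earns $\tau(1-\tau/2)$, the same amount, plus the payoff from the conflict. As in Lemma~\ref{lem:duel}, the latter is positive for quantiles above $\tau$ and zero below. So the threshold strategy is an equilibrium. The mean of $\tau-\tau^2/2$ is $1/2-\int_0^1Q=S^*(0)$, and conflicts occur with the same distribution as in the duel mechanism. Payoffs are therefore the same.
\end{proof}

\begin{cor}\label{cor:log}
Let $n=2$ and let $\ln v$ be uniform on an interval of length $L$. If $e^{L/2}\le1+L$, then $P_2=1$. Otherwise $P_2=2t-t^2$, where $t$ is the unique root in $(0,1)$ of
\[
e^{Lt^2/2}\,(1+L-Lt)=1+L,
\]
and the optimal threshold is $\tau=t$. As $L\to\infty$, $LP_2\to4$.
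\end{cor}
\begin{proof}
See Appendix \ref{p:log}.
\end{proof}

For these priors peace can be made certain up to $\hv/\lv\approx12.3$. The highest probability is about $0.69$ when $\hv/\lv=100$ and about $0.39$ when $\hv/\lv=10^4$.

I now let the number of players grow. Regularity is not needed.

\begin{thm}\label{thm:large}
Let $f$ be single-peaked. If $\hv f(\hv)\ge1$, then $P_n=1$ for every $n$. If $\hv f(\hv)<1$, then $P_n\to0$ as $n\to\infty$.
\end{thm}
\begin{proof}
See Appendix \ref{p:large}.
\end{proof}

In a large conflict the strongest type earns about $1/(n\hv f(\hv))$, and no usable belief about him changes this much. If $\hv f(\hv)<1$, he will not take an equal share. Matching his outside option then requires giving almost the whole prize to types near $\hv$. Little is left for the weakest types, and by Lemma~\ref{lem:account} little peace is possible.

\section{Conclusion}\label{sec:concl}

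When strength is private, two forces limit what side payments can do. Weak types can imitate strong ones, and a vetoer can be threatened only with bids that his rivals are willing to make. For regular priors these are the only limits. They determine the highest probability of peace for any number of players, and with two players a public hawk--dove protocol attains it.

The exact value remains open for asymmetric priors and for priors that are not regular, such as those with thin upper tails. Corollary~\ref{cor:bound} still applies to the latter, but the schedule it selects may rise more steeply than duels allow.

\appendix
\section*{Appendix}

\section{Proofs for the preliminaries}

\subsection{Proof of Lemma \ref{lem:account}}\label{p:account}

Fix the strategies of the others. A strategy of player $i$ yields expected receipts $q$, in prize and money, and an expected bid $e\ge0$. Type $v$ values it at $q-e/v$. If $U_i(v)$ is his payoff, then $vU_i(v)=\sup(vq-e)$ is convex and Lipschitz. For almost every $v$ its derivative equals the equilibrium receipts of type $v$.

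Let $S_i$ be the left derivative on $(\lv,\hv]$, and let $S_i=U_i(\lv)$ on $[0,\lv]$. Since $e\ge0$, we have $S_i(v)\ge U_i(v)\ge U_i(\lv)$. Also $U_i(\lv)\ge0$, because a player can veto and bid zero. So $S_i$ is a schedule and $U_i=U_{S_i}$. Total receipts are at most one, which is the first inequality.

Let $z_i(v)$ be the probability that type $v$ enters a conflict and wins it. His other receipts are $S_i(v)-z_i(v)$, and they do not depend on his bid. Type $\lv$ can copy him until bids are due and then bid zero. Hence $S_i(v)-z_i(v)\le S_i(0)$ for almost every $v$. Every conflict has one winner, so $1-P=\sum_i\int z_i\,dF$. The second inequality follows.

\subsection{Proof of Lemma \ref{lem:veto}}\label{p:veto}

Consider the BNE that follows a veto by $i$. For a rival $j$, let $K_j(b)$ be the probability that the bid $b$ wins, and put $u_j(v)=\sup_{b\ge0}(vK_j(b)-b)$ for $v>0$. This function is nonnegative and convex, with left derivative $u_j'\in[0,1]$. Put $b_j(v)=vu_j'(v)-u_j(v)$, which is nonnegative and nondecreasing. Where $u_j$ is differentiable, any best response wins with probability $u_j'(v)$ and hence equals $b_j(v)$. So almost every type bids $b_j(v)$. Also $(u_j(v)/v)'=b_j(v)/v^2$ almost everywhere.

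\emph{Step 1: The rivals bid alike.} This is needed only if $n\ge3$. Take two rivals $j,k$, and let $W(b)$ be the probability that the remaining $n-2$ players all bid at most $b$. Put $\Delta(v)=(u_j(v)-u_k(v))/v$.

Consider a type $v$ at which both play as just described, and suppose $b_j(v)>b_k(v)$. The bid of $k$ loses to all types of $j$ above $v$, so it wins with probability at most $F(v)W(b_k(v))$. By bidding slightly more than $b_k(v)$, player $j$ wins with at least that probability. Hence $u_j(v)\ge u_k(v)$. The same holds with $j$ and $k$ exchanged. So $\Delta\Delta'\ge0$ almost everywhere, and $\Delta^2$ is nondecreasing on $[\lv,\hv]$.

By bidding slightly more than $b_j(\hv)$, player $k$ wins with probability at least $W(b_j(\hv))$. This is at least $u_j'(v)$ for almost every $v<\hv$, and hence at least $u_j'(\hv)$. Therefore $u_k(\hv)\ge u_j(\hv)$, and by symmetry $\Delta(\hv)=0$. So $\Delta\equiv0$. Write $u$ and $b$ for the common functions on $(\lv,\hv]$.

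\emph{Step 2: An upper bound on bids.} Integrating $(u/v)'=b/v^2$ gives
\begin{equation}\label{eq:bids}
\frac{b(\hv)}{\hv}+\int_{\lv}^{\hv}\frac{b(v)}{v^2}\,dv=u'(\hv)-\frac{u(\lv)}{\lv}\le1.
\end{equation}

\emph{Step 3: A lower bound on bids.} A vetoer who bids slightly more than $b(v)$ wins with probability at least $\Phi(v)$. Since type $y$ does not gain by vetoing,
\[
b(v)\ge y\Phi(v)-yU_{S_i}(y)=\int_0^y\bigl(\Phi(v)-S_i(x)\bigr)dx.
\]
This holds for $y\in[\lv,\hv]$ and for $y=0$, and so by linearity for $y\in[0,\lv]$. Maximizing over $y$ gives $b(v)\ge\int_0^{\hv}(\Phi(v)-S_i(x))^+dx$. For $\sigma\ge0$, integration by parts gives
\[
\frac{(1-\sigma)^+}{\hv}+\int_{\lv}^{\hv}\frac{(\Phi(v)-\sigma)^+}{v^2}\,dv=T(\sigma).
\]
Substituting the lower bound in \eqref{eq:bids} therefore yields $J(S_i)\le1$.

For Remark~\ref{rem:onpath}, let $n=2$ and let $\omega$ be what becomes public about the opponent when $i$ vetoes. Define $b^\omega$ from the continuation after $\omega$ as above. It satisfies the inequality in \eqref{eq:bids}, and so does its expectation $b=\mathbb E\,b^\omega$. Bidding slightly more than $b^\omega(v)$ after each $\omega$ beats all types below $v$. This wins with probability at least $F(v)$, at an expected bid close to $b(v)$. So Step 3 applies. The proof of Lemma~\ref{lem:account} did not use acceptance.

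\subsection{Proof of Lemma \ref{lem:belief}}\label{p:belief}

For $z\in[\lv,\hv]$, let $\eta(z)$ be the length of the interval $\{y\in[0,\hv]:w(y)<z\}$. Then $\eta(z)=0$ for $z\le w(0)$, and $\eta(z)\in[\lv,\hv]$ for $z>w(0)$. Put $\rho(z)=\eta(z)/z$ and
\[
\beta(z)=\int_{\lv}^z\eta\,d\Phi,\qquad K(z)=\int_{\lv}^z\rho\,d\Phi.
\]
By Fubini's theorem, $\beta(z)=\int_0^{\hv}(\Phi(z)-S(y))^+dy$ and $K(\hv)=J(S)=1$. The function $\beta$ is continuous, zero up to $w(0)$, and strictly increasing afterwards.

\emph{Step 1: $\Gamma=K/F^{m-1}$ is a continuous distribution function on $[w(0),\hv]$.} It is absolutely continuous, runs from zero to one, and has derivative $(f/\Phi)\bigl(m\rho\Phi-(m-1)K\bigr)$. So it suffices to show $K\le\rho\Phi$.

For $w(0)<z\le w(\hv)$ we have $w(\eta(z))=z$. Thus $\rho(z)=\eta(z)/w(\eta(z))$ is nondecreasing there, and $K\le\rho\Phi$. For $z>w(\hv)$ we have $\rho(z)=\hv/z\ge1$. Thus $K(z)=1-\int_z^{\hv}\rho\,d\Phi\le\Phi(z)\le\rho(z)\Phi(z)$.

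\emph{Step 2: The equilibrium.} Draw $z$ from $\Gamma$. Let the vetoer be believed to have type $\eta(z)$ and to bid $\beta(z)$. This defines a belief and a distributional strategy. Let a rival of type $v$ bid $\beta(v)$. No one gains by bidding above $\beta(\hv)$, so it suffices to check bids of the form $\beta(z)$ with $z\ge w(0)$.

A rival who bids $\beta(z)$ wins with probability $\Gamma(z)F(z)^{m-1}=K(z)$. His payoff is
\[
\int_{\lv}^z\eta(x)\left(\frac1x-\frac1v\right)d\Phi(x),
\]
which is maximized by the bid $\beta(v)$. A vetoer of type $y$ who bids $\beta(z)$ earns at most
\[
\Phi(z)-\frac1y\int_0^{\hv}\bigl(\Phi(z)-S(x)\bigr)^+dx\le\Phi(z)-\frac1y\int_0^y\bigl(\Phi(z)-S(x)\bigr)dx=U_S(y).
\]
He earns exactly $U_S(y)$ if $z>w(0)$ and $y=\eta(z)$. So this is a BNE with the required bound.

\section{Proofs for the optimal mechanism}

\subsection{Proof of Lemma \ref{lem:program}}\label{p:program}

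Let $v_0$ be a peak of $f$, and set $f=0$ below $\lv$. Then $F$ is convex on $[0,v_0]$ and concave on $[v_0,\hv]$. The function $\psi(\theta)=F(\theta)-\theta f(\theta)$ is continuous on $[\lv,\hv]$, negative on $[\lv,v_0]$, and nondecreasing on $[v_0,\hv]$.

\emph{Step 1: Part (i).} If $\hv f(\hv)\ge1$, then $\psi\le0$ throughout. So $F(v)/v$ is nondecreasing and $F(v)\le v/\hv$. The average of $\Phi$ over $[0,\hv]$ is then at most $1/n$. Jensen's inequality gives $\hv T(1/n)\le J(\Phi)=1$.

From now on $\psi(\hv)>0$. Let $\theta_0\in(v_0,\hv)$ be the largest zero of $\psi$.

\emph{Step 2: Ironing.} Let $\theta\ge\theta_0$ and put $\Psi(y)=F(\theta)-f(\theta)(\theta-y)-F(y)$. It is nonnegative on $[v_0,\theta]$ by concavity of $F$. On $[0,v_0]$ it is concave, with $\Psi(0)=\psi(\theta)\ge0$, so it is nonnegative there too. For any schedule $S$, integration by parts gives
\begin{equation}\label{eq:iron}
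\int S\,dF-\int_0^{\hv}S(y)f(y\vee\theta)\,dy=\psi(\theta)S(0)+\int_0^\theta\Psi\,dS\ge\psi(\theta)S(0).
\end{equation}
Equality holds if $S$ is constant on $[0,\theta]$.

\emph{Step 3: A family of candidates.} The integral $\int\Phi(\kappa/f(y\vee\theta))\,dF(y)$ is continuous in $(\theta,\kappa)$, and rises from zero to one as $\kappa$ increases. When its value is in $(0,1)$, the continuous function $\kappa/f(y\vee\theta)$ lies in $(\lv,\hv)$ on an interval of types, so the integral is strictly increasing in $\kappa$. Hence a unique $\kappa(\theta)$ makes it equal to $1/n$, and $\kappa(\theta)$ is continuous. Let $S_\theta(y)=\Phi(\kappa(\theta)/f(y\vee\theta))$. This is a schedule because $\theta>v_0$.

For all $w>0$ and $\sigma\ge0$, convexity of $T$ gives
\[
T(\sigma)\ge T(\Phi(w))-\frac{\sigma-\Phi(w)}{w}.
\]
This includes $w\notin[\lv,\hv]$, because the slope of $T$ on $[0,1]$ lies between $-1/\lv$ and $-1/\hv$. The inequality is strict if $\sigma\ne\Phi(w)$ and one of the two is below one. Take $w=\kappa(\theta)/f(y\vee\theta)$ and $\sigma=S(y)$, integrate, and apply \eqref{eq:iron} to $S$ and $S_\theta$. For every schedule with $\int S\,dF=1/n$ this gives
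\begin{equation}\label{eq:dual}
\kappa(\theta)\bigl(J(S)-J(S_\theta)\bigr)\ge\psi(\theta)\bigl(S(0)-S_\theta(0)\bigr).
\end{equation}

\emph{Step 4: Part (ii).} Take $\theta=\theta_0$ and $S=\Phi$ in \eqref{eq:dual}. The inequality is strict, since $S_{\theta_0}$ is constant on $[\lv,\theta_0]$ and $\Phi$ is strictly increasing there. Thus $J(S_{\theta_0})<1$. On the other hand, $S_{\hv}\equiv1/n$, so $J(S_{\hv})>1$ when \eqref{eq:full} fails. By continuity, $J(S_\theta)=1$ for some $\theta\in(\theta_0,\hv)$. For any such $\theta$ we have $\psi(\theta)>0$, and \eqref{eq:dual} shows that $J(S)\le1$ implies $S(0)\le S_\theta(0)$.

\subsection{Proof of Lemma \ref{lem:pair}}\label{p:pair}

Call $p$ \emph{feasible} if a rule with the stated property exists. Mixtures of feasible functions are feasible. Let $d\mu=nm(1-h)\,dh$. For feasible $p$, the integral $\int_Ip\,d\mu$ is the probability of selecting a pair whose lower member lies in $I$. The second highest of the $h_i$ has law $h^{m-1}d\mu$.

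\emph{Step 1: Block averages are feasible.} Partition $[0,1]$ into finitely many intervals, called blocks. I show that the function equal on each block to the $\mu$-average of $h^{m-1}$ is feasible. When the second highest value lies in a block $I$, use one of two rules.
\begin{itemize}
\item Rule A. If a player is above $I$, pair him with a uniformly chosen player in $I$. Otherwise choose two players in $I$ uniformly.
\item Rule B. If at least two players are in $I$, choose two of them uniformly. Otherwise pair the one in $I$ with the one above.
\end{itemize}
Under either rule, a given pair is selected with a constant probability $\alpha$ if both are in $I$, and with a constant probability $\alpha'$ if one is in $I$ and the other above.

Under A, either kind of pair is selected only if none of the other $n-2$ players is above $I$. If $k$ of them are in $I$, the chances are $1/\binom{k+2}{2}$ and $1/(k+1)$ respectively. So $\alpha\le\alpha'$. Under B, the second kind is selected exactly when all the others are below $I$, an event in which the first kind is also selected. So $\alpha\ge\alpha'$.

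Some mixture of A and B therefore has $\alpha=\alpha'$. (For the top block only $\alpha$ matters.) Counting total probability gives $\alpha\mu(I)=\int_Ih^{m-1}d\mu$, as required. The value on the lowest block can also be replaced by zero, by selecting nobody there.

\emph{Step 2: Step functions.} Divide $[0,1]$ into $N$ equal cells. Consider the polytope of nonnegative, nondecreasing functions $p$ that are constant on each cell and whose slack $D(y)=\int_y^1(h^{m-1}-p)\,d\mu$ is nonnegative at the endpoints of the cells. Take an extreme point, and let the blocks be the maximal intervals on which it is constant.

For any function constant on these blocks, $D$ is concave on each block in the variable $\mu([0,y])$. It is decreasing on a block with value zero, and $D(1)=0$. So only the constraints at the lower ends of the blocks with positive value matter. The slacks at these points are an invertible affine function of the positive values. If one slack were positive, it could be moved slightly in both directions with the others fixed, contradicting extremality. So all of them vanish, and the extreme point is one of the functions in Step 1. Hence the whole polytope is feasible.

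\emph{Step 3: The limit.} Replace the given $p$ by its $\mu$-average on each cell. The result $p^N$ lies in the polytope, and $p^N\to p$ boundedly and almost everywhere. Let $x^N_{ij}(h_1,\dots,h_n)$ be the selection probabilities of a rule for $p^N$. Along a subsequence they converge weak$^*$ in $L^\infty([0,1]^n)$. The limits are symmetric and nonnegative, sum to at most one, and satisfy $\mathbb E[x_{ij}\mid h_i,h_j]=p(\min\{h_i,h_j\})$.

\subsection{Proof of Lemma \ref{lem:duel}}\label{p:duel}

Let the players report truthfully. After hearing $\tau$, let quantile $h\ge\tau$ bid
\[
\beta_\tau(h)=\frac1{1-\tau}\int_\tau^hF^{-1}(x)\,dx.
\]
Consider type $v$, with quantile $h$, who reports $r$. Each of his $m$ rivals with quantile $h'$ is selected with him with probability $Q'(\min\{r,h'\})/m$. On the event that he fights, the threshold and his opponent's quantile therefore have the measure
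\[
\mathbf 1\{\tau\le r\}\,\mathbf 1\{\tau\le h'\}\,dQ'(\tau)\,dh'.
\]
So $h'$ is uniform on $[\tau,1]$ given $\tau$, and the bid $\beta_\tau(z)$ wins with probability $(z-\tau)/(1-\tau)$. Bids above $\beta_\tau(1)$ are wasteful. His best expected payoff from conflicts is thus
\begin{equation}\label{eq:fights}
\int_{[0,r]}\ \max_{z\in[\tau,1]}\int_\tau^z\left(1-\frac{F^{-1}(x)}{v}\right)dx\;dQ'(\tau).
\end{equation}
The maximum is attained at $z=h\vee\tau$. It is nonnegative, and zero for $\tau\ge h$. So $r=h$ and the proposed bids maximize \eqref{eq:fights}. He then wins a conflict with probability $\int(h-\tau)^+dQ'(\tau)=Q(h)$. Hence peace has probability $1-n\int_0^1Q=ns$.

It remains to check that his other receipts do not depend on $r$. If $r\ge t$, all the others report below $t$ with probability $t^m$, and then there is peace. So his other receipts are $\pi(r)/n+(s-\pi(r)/n)=s$. All reports below $t$ are treated alike and earn a common amount, the same for every player. These receipts sum in expectation to the probability of peace, $ns$, so that amount is also $s$.

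The strategies therefore form an equilibrium. By Fubini's theorem and integration by parts, type $v$ earns
\[
s+\frac1v\int_0^h\bigl(v-F^{-1}(x)\bigr)Q'(x)\,dx=s+\frac1v\int_{\lv}^vQ(F(y))\,dy=U_S(v).
\]

\subsection{Proof of Theorem \ref{thm:main}}\label{p:main}

Corollary~\ref{cor:bound} and Lemma~\ref{lem:program} give \eqref{eq:value}. Now let $F$ be regular. Put $g=1/f$, $w(y)=\kappa g(y\vee\theta)$ and $t=F(\theta)$, so that $S^*=\Phi\circ w$.

\emph{Step 1: Vetoes can be deterred.} Since $\theta$ is above the peak of $f$, the function $w$ is continuous and nondecreasing. Since $vf(v)$ is nondecreasing, $w(y)/y$ is nonincreasing, and it is strictly decreasing on $(0,\theta]$. Also
\begin{equation}\label{eq:mean}
\int\bigl(\Phi(w(y))-\Phi(y)\bigr)dF(y)=0.
\end{equation}
If $w(\hv)\ge\hv$, then $w(y)\ge y$ everywhere, strictly below $\theta$. If $w(0)\le\lv$, then $w(y)<y$ for all $y>\lv$. Both contradict \eqref{eq:mean}. So $w$ takes values in $(\lv,\hv)$, and Lemma~\ref{lem:belief} holds a vetoer to $U_{S^*}$.

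\emph{Step 2: $Q$ is convex.} Let $R(h)=F(w(F^{-1}(h)))$, so that $Q=R^m-S^*(0)$. On $[\theta,\hv]$ the function $g$ is nondecreasing and $g(v)/v$ is nonincreasing. So it is Lipschitz there, with $0\le g'(v)\le g(v)/v$. Hence $R$ is Lipschitz, constant on $[0,t]$, and for almost every $h>t$
\begin{equation}\label{eq:slope}
R'(h)=g'(v)\,w(v)f(w(v)),\qquad v=F^{-1}(h).
\end{equation}
By regularity, $g'(v)$ and $w(v)f(w(v))$ are both nonnegative and nondecreasing. So $R$ is convex and nondecreasing, and so is $Q$.

Suppose instead that $f$ is twice continuously differentiable with $f'<0$, and $vf(v)$ is nondecreasing. Step 1 still applies and gives $\kappa<\hv f(\hv)$. By \eqref{eq:slope}, $R'$ is bounded away from zero on $(t,1)$ and $R''$ is bounded, uniformly in $n$. So $Q''=mR^{m-2}\bigl((m-1)R'^2+RR''\bigr)\ge0$ for large $n$. The kink at $t$ is convex, so $Q$ is again convex.

\emph{Step 3: $Q$ satisfies \eqref{eq:capacity}.} Let $E(h)=R(h)^m-h^m$. Condition \eqref{eq:capacity} reads $\int_y^1(E(h)-E(y))\,dh\le0$. Because $w(v)/v$ is nonincreasing, $E$ is nonnegative up to some point and nonpositive afterwards. By \eqref{eq:mean} its integral is zero, so $\int_y^1E\le0$ for every $y$. This proves the condition when $E(y)\ge0$.

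If $E(y)<0$, then $w(v)<v$ for all $v\ge F^{-1}(y)$. On $[y,1]$ we therefore have $R(h)\le h$ and, by \eqref{eq:slope},
\[
R'(h)\le\frac{w(v)f(w(v))}{vf(v)}\le1.
\]
So $E$ is nonincreasing on $[y,1]$, and the condition holds again.

\emph{Step 4: Optimality.} Here $s=1/n-\int_0^1Q=S^*(0)$. By Lemma~\ref{lem:duel}, the duel mechanism gives the payoffs $U_{S^*}$ and peace with probability $nS^*(0)$. By Step 1 all types accept it. So it attains the bound \eqref{eq:value}.

\emph{Step 5: Uniqueness of payoffs.} Take any mechanism that implements $nS^*(0)$, and let $S=\frac1n\sum_iS_i+c$ be as in Corollary~\ref{cor:bound}. Then $S(0)\ge S^*(0)$ and $J(S)\le1$, so \eqref{eq:dual} holds with equality. Since $0<S^*<1$, this forces $S=S^*$ almost everywhere. Therefore
\[
1=J(S)\le J\Bigl(\frac1n\sum_iS_i\Bigr)\le\frac1n\sum_iJ(S_i)\le1.
\]
As $T$ is strictly decreasing and strictly convex on $[0,1]$, we get $c=0$ and $S_i=S^*$ almost everywhere for each $i$.

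\section{Proofs for small and large disputes}

\subsection{Proof of Corollary \ref{cor:log}}\label{p:log}

Rescale so that $\lv=1$. Then $F^{-1}(h)=e^{Lh}$, $f(v)=1/(Lv)$ and $T(\sigma)=(e^{-L\sigma}-e^{-L})/L$. The prior is regular, and \eqref{eq:full} reads $e^{L/2}\le1+L$.

Suppose this fails. By \eqref{eq:star} and Step 1 of Appendix~\ref{p:main}, $S^*(e^{Lh})=(h\vee t)-\delta$ for a constant $\delta$, where $t=F(\theta)$. The condition $\int S^*dF=1/2$ gives $\delta=t^2/2$. Hence $Q(h)=(h-t)^+$ and $P_2=2t-t^2$. Direct integration gives
\[
J(S^*)=\frac{e^{Lt^2/2}(1+L-Lt)-1}{L},
\]
so $J(S^*)=1$ is the stated equation. Write it as $\varphi(t)=0$, where
\[
\varphi(t)=\frac{Lt^2}2+\ln\Bigl(1-\frac{Lt}{1+L}\Bigr),\qquad\varphi'(t)=\frac{L(Lt-1)(1-t)}{1+L-Lt}.
\]
The function starts at zero, falls until $1/L$, and then rises to $\varphi(1)>0$. So it has one root in $(0,1)$. For fixed $x>0$, $L\varphi(x/L)\to x^2/2-x$ as $L\to\infty$. Hence $Lt\to2$ and $LP_2\to4$.

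\subsection{Proof of Theorem \ref{thm:large}}\label{p:large}

The first claim follows from Lemma~\ref{lem:program}(i) and Theorem~\ref{thm:full}. Suppose $\psi(\hv)=1-\hv f(\hv)>0$. For each $n$, take any implementable probability and a corresponding schedule $S^n$ from Corollary~\ref{cor:bound}. It suffices to show that $nS^n(0)\to0$. Put
\[
d_n(x)=\frac{1}{F^{-1}(x^{1/m})}-\frac1{\hv}\ge0,\qquad
A_n=\int_0^{\hv}\!\!\int_0^1\mathbf 1\{x>S^n(y)\}\,n\,d_n(x)\,dx\,dy.
\]
For $\sigma\ge0$ we have $T(\sigma)\ge(1-\sigma)/\hv+\int_0^1\mathbf 1\{x>\sigma\}d_n(x)\,dx$. So $J(S^n)\le1$ implies $n\int_0^{\hv}S^n(y)\,dy\ge\hv A_n$. Inequality \eqref{eq:iron} with $\theta=\hv$ now gives
\[
\psi(\hv)\,nS^n(0)\le1-\hv f(\hv)A_n.
\]
For $y<\hv$, monotonicity gives $S^n(y)\le1/\bigl(n(1-F(y))\bigr)\to0$. For $x\in(0,1)$, we have $n\,d_n(x)\to\ln(1/x)/(\hv^2f(\hv))$. Since $\int_0^1\ln(1/x)\,dx=1$, Fatou's lemma yields $\liminf A_n\ge1/(\hv f(\hv))$. Hence $nS^n(0)\to0$.

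\end{document}
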